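\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\textbf{The boundary regularity of Pseudoholomorphic Currents}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

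\textbf{Abstract}. \textit{Pseudoholomorphic currents attached to a totally real submanifold} arise as limits of bordered $J$-holomorphic curves of bounded area and uncontrolled genus. For smooth data, we prove that they are finite sums of smooth discs and half-discs near every one-sided boundary point, and near every point of an open dense subset of the boundary. We show by examples that the singular set can have positive length, and that area does not bound genus for curves attached to a smooth Lagrangian torus.

\section{Introduction}

Gromov's compactness theorem asks for two bounds, one on the area and one on the genus. In several problems only the first is at hand. This is the case in Taubes' construction of curves from solutions of the Seiberg--Witten equations \cite{T}, and in the count of embedded curves in symplectic Calabi--Yau $6$-manifolds \cite{DW}, \cite{DIW}. One then takes limits in the sense of \textit{currents}, and a regularity theorem is needed to recognise the limit as a curve.

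For closed curves this theory is complete. The regularity theorem holds in every almost complex manifold \cite{DSS}. Moreover Zhang \cite{Z} has recently obtained a \textit{Castelnuovo bound}: in a compact almost Hermitian manifold, the area of a closed simple curve controls its genus.

\medskip

Open Gromov--Witten theory and the study of polynomial hulls deal instead with curves whose boundary slides on a Lagrangian or totally real submanifold. The corresponding questions are the following.

\medskip

\textit{Is a pseudoholomorphic current with such a boundary condition a bordered curve of finite type? Does the area of a simple bordered curve control its genus?}

\medskip

We answer both for smooth data. In general the answer is no, even in $\CP^1\times\CP^1$. For the first question, however, the failure has a single source: two sheets that reach the boundary tangentially from opposite sides. Everywhere else the current is regular, whatever its multiplicity.

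\medskip

\textbf{Setting and statement of the results}. Let $(X,J)$ be a smooth almost complex manifold of real dimension $2n\ge4$. Let $L\subset X$ be a smooth, properly embedded, $n$-dimensional submanifold which is \textit{totally real}, that is $TL\cap J\,TL=0$. Smooth always means $C^\infty$. We follow \cite{F} for the language of currents.

A \underline{$J$-current attached to $L$} is a $2$-dimensional current $T$ such that:
\begin{description}
\item[(i)] $T$ is integer multiplicity rectifiable, with locally finite mass $\|T\|$;
\item[(ii)] almost every tangent plane of $T$ is a $J$-complex line with its complex orientation;
\item[(iii)] $\spt\p T\subset L$.
\end{description}
Nothing is assumed on the mass of $\p T$.

Write $D_r$ for the open disc of radius $r$ in $\C$ and $D_r^+=\{|z|\le r,\ \im z\ge0\}$. A \textit{half-disc} is a smooth $J$-holomorphic map $u:D_r^+\to X$ with $u([-r,r])\subset L$. A point $p\in\spt T$ is \underline{regular} if, in some neighbourhood $V$ of $p$, the current is a finite sum of currents of integration on $J$-holomorphic discs and half-discs, the circular parts of whose boundaries lie outside $V$. The other points of $\spt T$ form the closed set $\Sing T$.

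The interior regularity theorem (\cite{DSS}, see \cite{DW} for this formulation) says that a current satisfying (i) and (ii) is, near any point outside $\spt\p T$, a finite sum of $J$-holomorphic discs. Hence $\Sing T\subset\spt\p T$.

We will see that a tangent cone at $p\in L$ is a finite sum of complex lines and of half-planes $\R v+\R_+Jv$ with $v\in T_pL$. We call $p$ \underline{two-sided} if the cone contains both halves of some line $\R v+\R Jv$ with $0\neq v\in T_pL$, and \underline{one-sided} otherwise.

\begin{thm}\label{thm:main}
Let $T$ be a $J$-current attached to $L$.
\begin{description}
\item[(a)] The tangent cone of $T$ at each point of $L\cap\spt T$ is unique.
\item[(b)] Every one-sided point is regular, and the half-discs through it can be taken embedded.
\item[(c)] $\Sing T$ is nowhere dense in $\spt\p T$.
\end{description}
\end{thm}

A convexity assumption removes all two-sided points.

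\begin{cor}\label{cor:convex}
Let $L$ lie in the boundary of a strictly $J$-pseudoconvex domain $\Omega$, and let $T$ be a $J$-current attached to $L$ with compact support in $\overline\Omega$. Then $T=\sum m_i(u_i)_\#\cur{\Sigma_i}$, a finite sum, where the $m_i$ are positive integers, the $\Sigma_i$ are compact Riemann surfaces with possibly empty boundary, and the maps $u_i:(\Sigma_i,\p\Sigma_i)\to(X,L)$ are $J$-holomorphic and smooth up to the boundary.
\end{cor}

\begin{rem}
In a compact setting the area of a curve attached to $L$ bounds the length of its boundary (Groman and Solomon; see \cite{Du} for totally real $L$). By the Federer--Fleming theorem, curves of bounded area and arbitrary genus therefore subconverge to a $J$-current attached to $L$. The statements above describe this limit.
\end{rem}

Our second theorem shows that two-sided points can really be singular, and that Castelnuovo's bound has no analogue with boundary. Let $L_0\subset\CP^1\times\CP^1$ be the product of the equators and $\omega_0$ the product K\"ahler form. The complex structure is the standard one.

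\begin{thm}\label{thm:ex}
Let $K\subset S^1$ be any non-empty closed nowhere dense set. There are a K\"ahler form $\omega$ and a smooth $\omega$-Lagrangian torus $L$, arbitrarily $C^\infty$-close to $\omega_0$ and $L_0$, with the following properties.
\begin{description}
\item[(a)] For every $g\ge0$ there is a compact Riemann surface $\Sigma_g$ of genus $g$ with connected boundary and an injective holomorphic map $(\Sigma_g,\p\Sigma_g)\to(\CP^1\times\CP^1,L)$, smooth up to the boundary, which embeds the interior in the complement of $L$. All these maps have the same relative homology class, hence the same area.
\item[(b)] There is a holomorphic current attached to $L$ whose singular set is the image of $K$ under a smooth embedding $S^1\to\CP^1\times\CP^1$. In particular the singular set can have positive length.
\end{description}
\end{thm}

We do not know whether $\Sing T$ is always negligible for the measure $\|\p T\|$. It is so in our example.

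\medskip

Interior regularity goes back to Chang \cite{Ch} for area-minimizing currents. Proofs that exploit the first order equation were given by Taubes \cite{T} and Rivi\`ere--Tian \cite{RT1}, \cite{RT2}, and by Bellettini--Rivi\`ere \cite{BR} for Special Legendrian cycles. The general semi-calibrated case is due to De Lellis, Spadaro and Spolaor \cite{DSS}.

At the boundary, the results known to us are of three kinds. If $J$ is integrable and $L$ is real analytic, a complex curve continues across $L$ by reflection (Alexander \cite{A}). If the curve is already \textit{parametrized} by a disc, it is smooth up to $L$ (Chirka \cite{C}, Coupet--Gaussier--Sukhov \cite{CGS}, Ivashkovich--Sukhov \cite{IS}). Finally, one may \textit{prescribe} the boundary to be a smooth curve. This was done by Forstneri\v c \cite{Fo} for complex curves in strictly pseudoconvex domains. For area-minimizing currents with prescribed boundary, regularity at one-sided points and density of regular points are proved in \cite{DDHM}, \cite{DNS}, \cite{NR}, \cite{FR}, and examples of infinite topology are given in \cite{DDH}. We borrow the words one-sided and two-sided from these works.

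In theorem \ref{thm:main} neither a parametrization nor a boundary curve is given. Reflection does not reduce the problem to the interior theorem either: a general $J$ has no anti-holomorphic involution, so $T$ and its mirror image are holomorphic for different structures.

\medskip

\textbf{The proof}. Reflection does produce a cycle, and this suffices to identify blow-up limits. Contour integrals which are almost independent of the radius then give uniqueness of the tangent cone. This reduces (b) to the case where the cone is $Q$ times a half-plane.

There we use the scheme of \cite{T}, \cite{RT1} and \cite{BR}: an induction on $Q$, in which one subtracts the average of the sheets and proves unique continuation for what is left. If $T$ has bounded order of contact with half-discs, it splits into pieces of lower multiplicity (section \ref{sec:finite}). If not, we show that it is a single half-disc counted $Q$ times (section \ref{sec:uc}).

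In high dimension $T$ need not be a multivalued graph, and its average is only an $L^1$ function. We replace the average by a sequence of exact half-discs, each accurate up to a quadratic error. Comparison with exact solutions in place of a center manifold also appears in \cite{BDF}. Between two replacements we use a three circles inequality. Its barrier is a convex function of the logarithm of the distance, a device we take from Rosay \cite{R}.

Statement (c) follows from (b) and a Lipschitz estimate at points of equal density, of the type used in \cite{RT1} and \cite{BR}. The examples are built from Cauchy integrals.

\section{Preliminaries: doubling, compactness and the maximum principle}

\textbf{Coordinates}. Near a point of $L$ there are coordinates $\zeta=(z,w)\in\C\times\C^{n-1}$, $z=x+iy$, in which $L=\R^n$ and $J$ equals the standard structure $J_0$ along $\R^n$ (\cite{IS}, section 3.1). We call them \textit{standard}. They remain so after a real linear change. The lemmas of this section only use $L=\R^n$.

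For $J$ close to $J_0$, the $(1,0)$-forms are spanned by the components of $d\zeta+\mathcal A\,d\bar\zeta$, where the matrix $\mathcal A$ is a smooth function of $J$ vanishing at $J_0$. A map $U$ is $J$-holomorphic exactly when
\begin{equation}\label{eq:CR}
\dbar U+\mathcal A(U)\overline{\p U}=0 .
\end{equation}
A solution on a half-disc which is continuous and real on the diameter is smooth up to the open diameter (\cite{IS}, theorem 2). We also use the Schauder estimates for this boundary condition. The Cauchy transform, corrected by a Schwarz integral, gives for each $k$ a bounded right inverse
\[
R:C^{k,1/2}(D_1^+)\to C^{k+1,1/2}(D_1^+)
\]
of $\dbar$, such that $Rg$ is real on $[-1,1]$ and $Rg(0)=0$.

\medskip

\textbf{Doubling}. The current $\p T$ is locally a flat chain. Two Lipschitz maps that agree on the support of a flat chain give the same push-forward, and a flat $1$-chain supported at a point is zero (\cite{F}, 4.1.15 and 4.1.20). Comparing the identity with $\zeta\mapsto\re\zeta$, we get
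\begin{equation}\label{eq:stokes}
T(d\eta)=0\quad\text{if $\eta$ has compact support and pulls back to $0$ on $\R^n$.}
\end{equation}
Comparing it with $\tau(\zeta)=\bar\zeta$, we see that the \textit{double} $\widehat T=T-\tau_\#T$ has no boundary. Note also that $\|T\|(L)=0$, since no complex line is tangent to $L$.

\begin{lem}\label{lem:mono}
Let $J$ be sufficiently $C^1$-close to $J_0$ on $B_2$. If $q\in\R^n\cap B_1$ and $J(q)=J_0$, then $e^{Cr}r^{-2}\|T\|(B_r(q))$ is non-decreasing for $r<1/2$. For every $q\in\spt T\cap B_1$ and $r<1/2$ we have $\|T\|(B_r(q))\ge cr^2$, with $c>0$ dimensional.
\end{lem}

\begin{proof}[\bf proof of lemma \ref{lem:mono}]
Translate $q$ to $0$ and put $\mu(r)=\|T\|(B_r)$. The form $\lambda=\frac12\im(\bar\zeta\cdot d\zeta)$ pulls back to $0$ on $\R^n$, and $d\lambda\ge1-C|\zeta|$ on the tangent planes of $T$. By (\ref{eq:stokes}) and slicing, $\mu(r)\le(1+Cr)\frac r2\mu'(r)$. This is the first claim.

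At an arbitrary point, a linear map close to the identity and fixing $\R^n$ makes $J$ standard. The same monotonicity thus holds for slightly distorted balls, centred on $\R^n$ or disjoint from it. The density is at least $1$ on a dense subset of $\spt T\setminus\R^n$, so the lower bound holds for $r\le10\dist(q,\R^n)$. For larger $r$ we use monotonicity at the point $\re q$. Finally, $\spt T\setminus\R^n$ is dense in $\spt T$.
\end{proof}

\begin{lem}\label{lem:comp}
Let $J_j\to J_0$ in $C^1_{\rm loc}(\C^n)$. Let $T_j$ be $J_j$-currents attached to $\R^n$, defined on balls exhausting $\C^n$, with locally bounded masses. Then a subsequence converges to a $J_0$-current $T_\infty$ attached to $\R^n$. The mass measures converge, the supports converge locally in the Hausdorff sense, and $\widehat T_\infty$ is a positive holomorphic $1$-chain.
\end{lem}

\begin{proof}[\bf proof of lemma \ref{lem:comp}]
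By the Federer--Fleming theorem, the cycles $\widehat T_j$ subconverge to an integral cycle $Z$. Since $d\lambda\ge1-o(1)$ on their tangent planes, $Z$ is calibrated by $d\lambda$ and $\|T_j\|+\tau_\#\|T_j\|\to\|Z\|$. An integral cycle with positive complex tangent planes is a holomorphic chain, by King's theorem \cite{K}. In particular $\|Z\|(\R^n)=0$, so no mass concentrates on $\R^n$. Outside $\R^n$ the $T_j$ are cycles, and the same compactness argument produces $T_\infty$. The convergence of supports comes from the lower bound in lemma \ref{lem:mono}.
\end{proof}

\textbf{Maximum principle}. Put $d^c\varphi=-d\varphi\circ J$. The Levi form $\mathcal L\varphi(v)=dd^c\varphi(v,Jv)$ is
\begin{equation}\label{eq:levi}
\mathcal L\varphi(v)=D^2\varphi(v,v)+D^2\varphi(Jv,Jv)+d\varphi\big((D_{Jv}J)v-(D_vJ)Jv\big).
\end{equation}
The function $\varphi$ is \textit{strictly plurisubharmonic} where this form is positive definite.

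\begin{lem}\label{lem:max}
Let $\varphi$ be smooth on an open set $V$. Suppose that the maximum points of $\varphi$ on $\spt T\cap V$ form a non-empty compact set $E$ disjoint from $L$. Then $\varphi$ fails to be strictly plurisubharmonic at some point of $E$.
\end{lem}

\begin{proof}[\bf proof of lemma \ref{lem:max}]
Otherwise choose a neighbourhood $V'\Subset V\setminus L$ of $E$ on which $\varphi$ is strictly plurisubharmonic. Let $f\ge0$ be smooth and non-decreasing, positive at the maximum value, with $f(\varphi)=0$ near $\spt T\cap\p V'$. Then
\[
0=(T\res V')\big(d(f(\varphi)d^c\varphi)\big)=(T\res V')\big(f'(\varphi)\,d\varphi\wedge d^c\varphi+f(\varphi)\,dd^c\varphi\big)>0,
\]
a contradiction.
\end{proof}

\textbf{Contour integrals}. Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\chi_s=\chi(|z|/s)$. For a multi-index $\beta\neq0$ and an integer $d\ge0$ set
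\[
I_{\beta,d}(T,s)=-\frac1\pi\,T\big(d\chi_s\wedge\im(w^\beta z^{-d-1}dz)\big).
\]
We use this only where $z$ is proper on $\spt T$. The form $w^\beta z^{-d-1}dz$ is real on $\R^n$, and its differential has type $(2,0)$ for $J_0$. So (\ref{eq:stokes}) gives, for $s<s'$,
\begin{equation}\label{eq:contour}
|I_{\beta,d}(T,s')-I_{\beta,d}(T,s)|\le C\int_{s\le|z|\le2s'}|J-J_0|\,|w|^{|\beta|-1}|z|^{-d-1}\,d\|T\| .
\end{equation}

Suppose that $J=J_0$ and that $\widehat T$ is proper of degree $k$ over the $z$-plane, with fibres $\{w_1(z),\dots,w_k(z)\}$. By Cauchy's formula, $I_{\beta,d}$ is then the coefficient of $z^d$ in the entire function $\sum_iw_i(z)^\beta$. These \textit{power sums}, for $|\beta|\le k$, determine the fibres.

\section{Tangent cones: uniqueness - splitting - wedge estimate}

We work in standard coordinates. For $q\in L$ let $T_{q,r}$ be the image of $T$ under $\zeta\mapsto(\zeta-q)/r$, and put
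\[
\Theta(q)=\lim_{r\to0}\frac{2\|T\|(B_r(q))}{\pi r^2}.
\]
By lemma \ref{lem:mono} this limit exists and is upper semi-continuous on $L$. A holomorphic $1$-chain with constant mass ratio is a cone, hence a sum of complex lines. By lemma \ref{lem:comp}, $\Theta$ is therefore integer valued.

\begin{thm}\label{thm:cone}
Let $p\in L\cap\spt T$. There is a sum of complex lines $Z$ with the following property: if $q_j\in L$, $q_j\to p$, $\Theta(q_j)=\Theta(p)$ and $r_j\to0$, then the doubles of $T_{q_j,r_j}$ converge to $Z$. Moreover $T_{p,r}$ converges as $r\to0$.
\end{thm}

\begin{proof}[\bf proof of theorem \ref{thm:cone}]
Let $k=\Theta(p)$. By monotonicity, the normalized mass ratios at $q_j$ tend to $k$ along any sequence of radii tending to $0$. So every limit of doubles, centred at $q_j$ and at vanishing scales, is a sum of $k$ lines through the origin.

Let $Z$ be the limit of the doubles of $T_{p,t_j}$, for some $t_j\to0$. After a generic real linear change, $\spt Z\subset\{|w|\le N|z|\}$ for some $N>0$. It suffices to prove convergence along a subsequence of any given $(q_j,r_j)$. We may thus assume $|q_j-p|+r_j=o(t_j)$, so that the doubles of $T_{q_j,t_j}$ also tend to $Z$.

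Centre the coordinates at $q_j$. Let $s_j$ be the infimum of the numbers $s\ge r_j$ for which
\[
\spt T\cap\{s<|\zeta|\le t_j\}\subset\{|w|\le2N|z|\}.
\]
By convergence of supports, $s_j=o(t_j)$. Along a subsequence the doubles of $T_{q_j,s_j}$ tend to a cone $Z'$, contained in $\{|w|\le2N|z|\}$. Apply (\ref{eq:contour}) to $T\res B_{t_j}$, with $d=|\beta|$, between the radii $2s_j$ and $ct_j$, where $c=c(N)$ is small. The right-hand side is at most $C\int_{B_{t_j}}|\zeta|^{-1}d\|T\|\le Ct_j$. Hence $Z'$ and $Z$ have the same power sums, and $Z'=Z$.

If $s_j>r_j$, there is a point of $\spt T$ with $|\zeta|=s_j$ and $|w|\ge2N|z|$. For large $j$ this contradicts $Z'=Z$. So $s_j=r_j$, and the first claim follows.

A limit of $T_{p,r}$ is supported on the lines of $Z$ and has no boundary outside $\R^n$. Each line meets $\R^n$ either in $0$ or in a real line. By the constancy theorem the limit is a sum of lines and half-planes. Only finitely many such sums have double $Z$, and the set of limits is connected. It is therefore a single point.
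\end{proof}

This proves theorem \ref{thm:main} (a).

\medskip

\textbf{Splitting}. Near $p$, the set $\spt T\setminus\{p\}$ lies in disjoint conical neighbourhoods of the distinct lines of $Z$. Restriction to these neighbourhoods writes $T$ as a sum of $J$-currents attached to $L$. If a line meets $\R^n$ only in $0$, the corresponding piece has boundary supported at $p$. It is then a cycle, and it is regular by the interior theorem. If $p$ is one-sided, each other piece has a multiple of one half-plane as its tangent cone. Put
\[
H=\{w=0,\ \im z\ge0\}.
\]
Theorem \ref{thm:main} (b) is thus reduced to the following statement.

\begin{thm}\label{thm:flat}
If the tangent cone of $T$ at $0$ is $Q\cur H$, then near $0$ the current $T$ is a sum of $Q$ embedded half-discs, not necessarily distinct.
\end{thm}

\textbf{Wedge estimate}. The following lemma is where one-sidedness is used.

\begin{lem}\label{lem:wedge}
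If the tangent cone at $0$ is $Q\cur H$, then $|\im w|\le\im z$ on $\spt T$ near $0$.
\end{lem}

\begin{proof}[\bf proof of lemma \ref{lem:wedge}]
After a dilation, $J$ is $\delta$-close to $J_0$ in $C^1(B_2)$ and $\spt T\cap B_2$ is within $\delta$ of $H$, with $\delta$ small. Fix $q\in\spt T\cap B_{1/4}$ and a unit vector $e\in\R^{n-1}$. The function
\[
\varphi=-\im z+e\cdot\im w+\tfrac12|\im\zeta|^2-\tfrac18|\zeta-q|^2
\]
is strictly plurisubharmonic, since its Levi form for $J_0$ is $\frac12|v|^2$. It is non-positive on $\R^n$. As $-y+y^2/2\le0$ for $0\le y\le1$, it is at most $C\delta-\frac18(\frac34)^2<0$ on $\spt T\cap\p B_1$. By lemma \ref{lem:max}, $\varphi\le0$ on $\spt T\cap B_1$. At $q$ this gives $e\cdot\im w\le\im z$.
\end{proof}

\section{First part of the proof of theorem \ref{thm:flat}: centres and finite order of contact}\label{sec:finite}

Fix a small dimensional constant $\eps>0$. After a dilation we have $\|J-J_0\|_{C^8(B_4)}\le\eps$ and
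\begin{equation}\label{eq:norm}
\spt T\cap B_4\subset\{|w|\le\eps|z|,\ |\im w|\le\im z\},\qquad\|T\|(B_s)\le CQs^2\quad(s\le4).
\end{equation}
Further magnification preserves these conditions.

\medskip

\textbf{Centres}. Let $\iota(z)=(z,0)$. A \textit{centre} of radius $r\le1/8$ is a half-disc $u:D_r^+\to\C^n$ with $\|u-\iota\|_{C^5}\le\eps$ and $u(0)\in\{z=0\}$. It need not pass through $0$. Extend it by $u(\bar z)=\overline{u(z)}$, and define
\[
\Phi_u(z,w)=u(z)+(0,\re w)+J(u(z))(0,\im w),\qquad|z|\le r,\ |w|\le1 .
\]
The map $\Phi_u-\mathrm{id}$ is $C\eps$-Lipschitz, and $\Phi_u$ preserves $\R^n$. Hence $\im\Phi_u(\zeta)=\im\zeta+O(\eps|\im\zeta|)$. Also, the origin has coordinate $z=0$ in this chart.

We read $T$ in the chart $\Phi_u$ without changing its name. From (\ref{eq:norm}) we obtain
\begin{equation}\label{eq:chart}
\spt T\subset\{|w|\le C\eps,\ |\im w|\le2\im z\},\quad\|T\|(|z|\le s)\le Cs^2,\quad z_\#T=Q\cur{D_r^+}.
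\end{equation}
The last identity follows from the constancy theorem, the multiplicity being read on the tangent cone. By the inclusion, only the half-cylinder $\im z\ge0$ matters. There $\Phi_u$ is smooth, and its differential is complex linear along $w=0$. So the pulled back structure $J^u$ is $C\eps$-close to $J_0$ in $C^4$ and
\begin{equation}\label{eq:Ju}
|J^u-J_0|\le C\eps|w|,\qquad|D_vJ^u|\le C\eps\,(|w||v|+|v_w|),
\end{equation}
where $v=(v_z,v_w)$.

Define the \textit{height}
\[
h_u(s)=\max\{|w|:(z,w)\in\spt T,\ |z|\le s\}.
\]
Let $|dw|$ be the norm of $dw$ on the tangent plane of $T$. By (\ref{eq:Ju}), the differential of $\im(\bar w\cdot dw)$ is at least $c|dw|^2-C|w|^2$ on that plane. Use this form in (\ref{eq:stokes}), multiplied by the square of a cut-off in $z$. We get
\begin{equation}\label{eq:cacc}
\int_{|z|\le s}|dw|^2\,d\|T\|\le C\Big(\frac{s'}{s'-s}\Big)^2h_u(s')^2,\qquad s<s'\le r .
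\end{equation}

\textbf{Order of contact}. Let $\mathcal M$ be the set of germs at $0$ of half-discs $v$ with $v(0)=0$ and $dv(0)=d\iota$. After a dilation any such $v$ is a centre, and $h_v(s)=o(s)$. Put
\[
\alpha(v)=\liminf_{s\to0}\frac{\log h_v(s)}{\log s}\in[1,\infty].
\]
This is the supremum of the exponents $\alpha$ such that the distance from $q\in\spt T$ to the image of $v$ is $O(|q|^\alpha)$.

In the rest of this section we extend $v$ smoothly across the diameter, instead of by reflection. This changes nothing on $\spt T$. Then $J^v-J_0$ is smooth and vanishes on $H$, so its restriction to $\{w=0\}$ is flat at $0$. Consider the rescaling
\begin{equation}\label{eq:aniso}
(z,w)\mapsto(z/s,\,w/h),\qquad s^N\le h\le s,
\end{equation}
with $N$ fixed. It preserves $\R^n$ and multiplies the entries of $J^v-J_0$ by at most $s/h$. These entries are $O(h)$, with all their derivatives in the new variables, on compact sets. So the rescaled structures tend to $J_0$ in $C^\infty_{\rm loc}$ as $s\to0$.

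\begin{lem}\label{lem:jets}
$\mathcal M$ is not empty. Given $v\in\mathcal M$, an integer $k\ge2$ and $c\in\R^{n-1}$, there is $v'\in\mathcal M$ which in the chart $\Phi_v$ has the form $\big(z+O(|z|^2),\ cz^k+O(|z|^{k+1})\big)$.
\end{lem}

\begin{proof}[\bf proof of lemma \ref{lem:jets}]
Rescale by (\ref{eq:aniso}) with $h=s^k$, so that the matrix $\mathcal A_s$ in (\ref{eq:CR}) tends to $0$. Let $P$ be a polynomial map of degree at most $k$ with real coefficients, close to $P_0=(z,cz^k)$. For small $s$, the inverse function theorem in $C^{k+1,1/2}(D_1^+)$ solves
\[
U+R\big(\mathcal A_s(U)\overline{\p U}\big)=P .
\]
Then $U$ satisfies (\ref{eq:CR}) and is real on the diameter. As $s\to0$, the map $P\mapsto(\p_x^jU(0))_{j\le k}$ converges in $C^1$ to a linear isomorphism. So we can choose $P$ such that $U$ and $P_0$ agree to order $k$ at $0$ along the real axis.

Scale back and call $W$ the $w$-component. By (\ref{eq:Ju}), $|\dbar W|\le C|W|$ near $0$. The lowest order Taylor term of $W$ is therefore holomorphic, and is determined by its restriction to the axis. This gives the stated form. The same argument in standard coordinates, with $k=1$ and $c=0$, gives an element of $\mathcal M$.
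\end{proof}

\begin{Prop}\label{Prop:finite}
Let $v\in\mathcal M$ have finite order $\alpha=\alpha(v)$. Then $\alpha$ is an integer, $\alpha\ge2$, and the images of $T$ under $(z,w)\mapsto(z/s,w/s^\alpha)$ converge as $s\to0$, together with their supports, to
\[
\sum_{i=1}^Q\cur{\{w=c_iz^\alpha,\ \im z\ge0\}},
\]
where the $c_i\in\R^{n-1}$ are not all zero. Moreover $h_v(s)$ is comparable to $s^\alpha$.
\end{Prop}

\begin{proof}[\bf proof of proposition \ref{Prop:finite}]
Write $h=h_v$ and $I=I_{\beta,d}(T,\cdot)$, with $1\le|\beta|\le Q$. Here constants may depend on $v$ and $d$.

\textsl{Step 1: expansion of the contour integrals.} Take an irrational $\alpha'<\alpha$ close to $\alpha$, so that $h(s)\le Cs^{\alpha'}$. By (\ref{eq:contour}), (\ref{eq:chart}) and (\ref{eq:Ju}), $I$ varies by at most $Cs^{\alpha'|\beta|+1-d}$ on $[s,2s]$. We sum over dyadic scales, starting from $0$ if this exponent is positive and from a fixed radius if it is negative. The result is
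\begin{equation}\label{eq:exp}
s^dI(s)=c_{\beta,d}\,s^d+O(s^{\alpha|\beta|+1/2}).
\end{equation}
The direct bound $|I(s)|\le Cs^{\alpha'|\beta|-d}$ shows that $c_{\beta,d}=0$ when $d<\alpha|\beta|$.

\textsl{Step 2: if $s^dI(s)=O(s^{\gamma|\beta|})$ for all $\beta$ and $d$, then $h(s)=O(s^\gamma)$.} Suppose not. Then there are $s_j\to0$ such that, with $h_j=h(s_j)$,
\[
h_j/s_j^\gamma\to\infty,\qquad h(s)\le2h_j(s/s_j)^\gamma\quad\text{for }s\ge s_j .
\]
Rescale by (\ref{eq:aniso}) with $(s_j,h_j)$. The masses are locally bounded, by (\ref{eq:chart}) and (\ref{eq:cacc}). Lemma \ref{lem:comp} gives a limit supported in $\{|w|\le2\max(1,|z|)^\gamma\}$, whose double has degree $Q$ over the $z$-plane. Its contour integrals are the limits of $s_j^dI(s_j)/h_j^{|\beta|}$, so they vanish. The limit is therefore supported in $\{w=0\}$. But by convergence of supports it contains a point with $|w|=1$, a contradiction.

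\textsl{Step 3: the limit.} By (\ref{eq:exp}), step 2 applies with $\gamma=\alpha$. Hence the currents in the statement have locally bounded mass. Any limit $T_\infty$ is supported in $\{\im z\ge0\}$. The power sums of its double $Z$ are $c_{\beta,\alpha|\beta|}z^{\alpha|\beta|}$ when $\alpha|\beta|$ is an integer, and $0$ otherwise. This determines $Z$, and $T_\infty=Z\res\{\im z>0\}$. If all the power sums vanished, step 2 would apply with some $\gamma>\alpha$, against the definition of $\alpha$. So $Z$ is not supported in $\{w=0\}$, and $h(s)$ is comparable to $s^\alpha$.

By the form of the power sums, for each $t\in\C$ the fibre of $Z$ over $e^t$ is $e^{\alpha t}$ times the fibre $\{c_1,\dots,c_Q\}$ over $1$. We claim that the fibres over real points lie in $\R^n$. The function $z$ is open on $Z$, so any point of such a fibre belongs to $\spt T_\infty$. If this point were not in $\R^n$, then near it $T_\infty$ would be a holomorphic chain on which $\im z$ has a minimum. This is impossible.

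Thus the $c_i$ and the $e^{i\pi\alpha}c_i$ are real. Since some $c_i\ne0$, $\alpha$ is an integer. It is at least $2$ because $h(s)=o(s)$.
\end{proof}

\textbf{The induction}. We prove theorem \ref{thm:flat} by induction on $Q$. There are two cases.
\begin{description}
\item[(I)] The orders $\alpha(v)$, $v\in\mathcal M$, are bounded.
\item[(II)] For every $N$ there is $v\in\mathcal M$ with $\alpha(v)\ge N$.
\end{description}

In case (I) the orders are integers, and we choose $v$ with $\alpha=\alpha(v)$ maximal. Suppose that the $c_i$ of proposition \ref{Prop:finite} were all equal. Lemma \ref{lem:jets} would give $v'$ with $h_{v'}(s)=o(s^\alpha)$, and the proposition would force $\alpha(v')>\alpha$. So at least two of the $c_i$ differ. In particular case (I) does not occur for $Q=1$.

For small $\kappa>0$, near the origin, $\spt T\setminus\{0\}$ lies in the disjoint open sets $\{|w-cz^\alpha|<\kappa|z|^\alpha\}$, where $c$ runs over the distinct values of the $c_i$. The restrictions of $T$ to these sets are $J$-currents attached to $L$. Their tangent cones are positive multiples of $\cur H$, with multiplicities less than $Q$. The inductive hypothesis applies to each of them.

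Case (II) is treated, for every $Q\ge1$, in the next section.

\section{End of the proof of theorem \ref{thm:flat}: unique continuation}\label{sec:uc}

\begin{thm}\label{thm:uc}
In case (II), near $0$ the current $T$ is an embedded half-disc counted $Q$ times.
\end{thm}

In this section the constants $C$ depend only on $n$ and $Q$.

\medskip

\textbf{Three circles inequality}. We first show that $\log h_u$ is almost a convex function of $\log s$.

\begin{lem}\label{lem:three}
There is $A_*$ with the following property. Let $u$ be a centre of radius $r$, let $A_*\le A\le A'\le2A$ and $e^{-A/4}\le s'<s\le r$, and suppose $\ell=\log(s/s')\ge A^{-3}$. If $h_u(s)\le e^{-A}$ and $h_u(s')\le e^{-A'}$, then for $0\le t\le1$
\[
\log h_u(se^{-t\ell})\le-A-t(A'-A)+C\big(1+As\min(\ell,1)\big).
\]
\end{lem}

\begin{proof}[\bf proof of lemma \ref{lem:three}]
Put $\delta=s\min(\ell,1)+1/A\le1/4$ and
\[
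F(\sigma)=\sigma+\frac{\delta}{2A}(\sigma+A)^2 .
\]
On $[-3A,-A]$ we have $\frac12\le F'\le1$, $F''=\delta/A$ and $0\le F-\sigma\le2\delta A$. Let $\Lambda=C_1A/\delta$, and choose the constants $N$ and $b$ in
\[
g(z)=\Lambda|z|^2-N\log|z|+b
\]
so that $g=A$ on $|z|=s$ and $g=A'$ on $|z|=s'$. We consider
\[
\varphi=F(\log|w|)+g(z)+C_2\im z
\]
on the compact set $S=\spt T\cap\{s'\le|z|\le s,\ |w|\ge e^{-3A}\}$. We fix $C_2$, then $C_1$, then $A_*$. The hypotheses give $|dg|+|D^2g|\le CA^4e^{A/2}$ on $S$. Since $|w|\le e^{-A}$, we may assume
\begin{equation}\label{eq:gsmall}
|w|\,(|dg|+|D^2g|+C_2)\le1 .
\end{equation}

\textsl{Step 1: $\varphi$ has no local maximum on $\spt T$ at a point $q\in S\cap\R^n$ with $|z|<s$.} By (\ref{eq:chart}) the tangent cone at $q$ lies in $\{|\im w|\le2\im z\}$, which contains no complex line. So it contains a half-plane $\R v+\R_+J^uv$ with $v\in\R^n$ a unit vector, and the wedge condition gives $v_z\ge1/3$. The first two terms of $\varphi$ are invariant under conjugation, hence $d\varphi(iv)=C_2v_z$. By (\ref{eq:Ju}) and (\ref{eq:gsmall}), $|d\varphi(J^uv-iv)|\le C$. For $C_2$ large we get $d\varphi(J^uv)>0$. As points of $\spt T$ approach $q$ in the direction $J^uv$, the claim follows.

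\textsl{Step 2: $\varphi$ is strictly plurisubharmonic at the points of $S$.} Let $v$ be a unit vector and $\nu=|v_w|/|w|$. Split $\nu^2=\nu_\parallel^2+\nu_\perp^2$ according to the components of $v_w$ along $\C w$ and orthogonal to it. For $\sigma=\log|w|$, formulas (\ref{eq:levi}) and (\ref{eq:Ju}) give
\[
\mathcal L\sigma(v)\ge2\nu_\perp^2-C(\nu+1),\qquad d\sigma(v)^2+d\sigma(J^uv)^2\ge\nu_\parallel^2-C(\nu+1).
\]
Therefore $\mathcal L(F\circ\sigma)(v)\ge\frac\delta A\nu^2-C(\nu+1)$. In the same way, using (\ref{eq:gsmall}), the Levi form of $g+C_2\im z$ is at least $4\Lambda|v_z|^2-C(\nu+1)$. Since $|v_z|^2\ge1-e^{-2A}\nu^2$ and $\delta\ge1/A$, for $A_*$ large we obtain
\[
\mathcal L\varphi(v)\ge\frac{\delta}{2A}\nu^2-C(\nu+1)+4C_1\frac A\delta .
\]
This is positive if $C_1$ is large.

\textsl{Step 3: conclusion.} The function $g$ is convex in $\log|z|$, so $g\le A'\le2A$. It follows that $\varphi\le C\delta A$ on the three faces $|z|=s$, $|z|=s'$ and $|w|=e^{-3A}$ of $S$. By steps 1 and 2 and lemma \ref{lem:max}, the same bound holds on all of $S$. Hence $\log|w|\le-g(z)+C\delta A$ on $S$.

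As a function of $\log|z|$, $g$ differs from its chord by at most $\Lambda s^2\min(\ell,1)^2\le C_1\delta A$. This proves the required bound at the points of $S$. At the remaining points, where $|z|<s'$ or $|w|<e^{-3A}$, it is immediate.
\end{proof}

\textbf{The average}. For a centre $u$ of radius $r$ put
\[
e_u=\sup\big\{|T(\psi(z)\,w\,dx\wedge dy)|:\ \psi\in C_c^1(D_r),\ |\psi|+|\nabla\psi|\le1\big\}.
\]
This is a weak norm of the average of the sheets. The next lemma says that when it is small, no half-disc approximates $T$ much better than $u$.

\begin{lem}\label{lem:best}
Let $s\le r$ and $0<\rho\le1$. Let $f:D_s^+\to\C^{n-1}$ be $1$-Lipschitz and real on the diameter, with $J^u$-holomorphic graph. If $|w-f(z)|\le b$ on $\spt T\cap\{|z|\le s\}$, then
\[
h_u(se^{-\rho})\le C\rho^{-3}(b+s^{-3}e_u).
\]
\end{lem}

\begin{proof}[\bf proof of lemma \ref{lem:best}]
Extend $f$ by reflection. By (\ref{eq:Ju}), $|\dbar f|\le C\eps|f|$. For $z_0\in D_s$ let $t=(s-|z_0|)/2$, and let $\eta_t$ be a radial mollifier supported in $D_t$. The Cauchy--Pompeiu formula gives
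\[
|f(z_0)|\le|f*\eta_t(z_0)|+C\eps t\sup_{|z-z_0|\le t}|f| .
\]
By (\ref{eq:chart}), $Q\int_{D_s^+}\psi f=T(\psi f\,dx\wedge dy)$ for any test function $\psi$. Replacing $f$ by $w$ on the right, we find $|f*\eta_t(z_0)|\le C(t^{-3}e_u+t^{-2}s^2b)$. So $M=\sup(s-|z|)^3|f(z)|$ satisfies $M\le C(e_u+s^3b)+C\eps M$. We absorb the last term and use $|w|\le|f|+b$.
\end{proof}

To apply the lemma we use the following observation. Let $v$ be a half-disc with $|dv-d\iota|\le\eps$. Its $z$-component in the chart $\Phi_u$ preserves the real axis, and differs from the identity by a $C\eps$-Lipschitz map. So the image of $v$ is the graph of a function $f$ as in the lemma, and $|w-f(z)|$ is comparable to the distance from that image.

In case (II) we can take $v\in\mathcal M$ of arbitrarily large order, and $\rho=1$. We conclude that for every $N$ there is $s_N>0$ such that, for \textit{every} centre $u$ of radius $r$,
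\begin{equation}\label{eq:flat}
h_u(s)\le s^N+Cs^{-3}e_u\qquad\text{whenever }s\le\min(s_N,r/6).
\end{equation}

\textbf{Changing the centre}. We now make $e_u$ superlinearly small.

\begin{lem}\label{lem:recentre}
There is $P=P(n,Q)\ge5$ with the following property. Let $u$ be a centre of radius $r$, let $0<\rho\le1/8$, and suppose $h_u(r)\le a\le(\rho r)^{10P}$. Then there is a half-disc $u'$ of radius $r'=re^{-\rho}$ with $u'(0)\in\{z=0\}$ and $\|u'-u\|_{C^5}\le a^{9/10}$. If $u'$ is a centre, it satisfies
\[
h_{u'}(r')\le\rho^{-P}a,\qquad e_{u'}\le a^{7/4}.
\]
\end{lem}

\begin{proof}[\bf proof of lemma \ref{lem:recentre}]
We write $\delta$ for a quantity $(\rho r)^{-C}a$, where $C$ increases finitely many times in the proof. The constant $P$ is chosen at the end, larger than all these exponents. Put $r_j=re^{-j\rho/3}$. We work in the chart $\Phi_u$, where $\mathcal A(z,0)=0$. Let $(\mathcal B_0(z)w,\mathcal B(z)w)$ be the part of the first column of $\mathcal A$ which is real linear in $w$.

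\textsl{Step 1: the average almost solves the linearized equation.} Define $m$ by
\[
Q\int_{D_r^+}\psi\,m\,dx\,dy=T(\psi(z)\,w\,dx\wedge dy).
\]
By the area formula $m\in L^1$, with norm at most $Car^2$. The wedge product of two $(1,0)$-forms vanishes on a complex line. Hence, on the tangent planes of $T$,
\[
dw\wedge dz=-\mathcal B(z)w\,d\bar z\wedge dz+O(|w|^2+|w||dw|).
\]
By (\ref{eq:chart}) and (\ref{eq:cacc}), the integral of the error over $\{|z|\le r_1\}$ is at most $Ca^2r/\rho$.

Let $\psi\in C_c^\infty(D_{r_1})$ be \textit{symmetric}, meaning $\psi(\bar z)=\overline{\psi(z)}$. Then (\ref{eq:stokes}) applies to the components of $\im(\psi\,w\,dz)$, and gives
\[
\Big|\re\int_{D_r^+}(\dbar\psi\;m-\psi\,\mathcal Bm)\,dx\,dy\Big|\le\frac{Ca^2r}{\rho}\sup|\psi| .
\]
Extend $m$ symmetrically, and extend $\mathcal B$ by $\mathcal B(\bar z)\bar w=\overline{\mathcal B(z)w}$. The real part above is then half of the integral over the whole disc. Every test function is $\psi_1+i\psi_2$ with $\psi_1,\psi_2$ symmetric. Therefore
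\[
\dbar m+\mathcal Bm=\mu\quad\text{in }D_{r_1},
\]
where $\mu$ is a symmetric measure of mass at most $Ca^2r/\rho$.

\textsl{Step 2: an exact linear solution.} The Cauchy transform $\mathcal C$ sends measures on $D_{r_1}$ to $L^1(D_{r_1})$, with norm at most $Cr$. Since $|\mathcal B|\le C\eps$, a Neumann series solves $g+\mathcal C(\mathcal Bg)=\mathcal C\mu$. The function $f=m-g$ is symmetric and satisfies
\begin{equation}\label{eq:f}
\dbar f+\mathcal Bf=0,\qquad\|f-m\|_{L^1(D_{r_1})}\le Ca^2r^2/\rho,\qquad\|f\|_{L^1(D_{r_1})}\le Car^2 .
\end{equation}
So $f$ is continuous, and real on the axis. Elliptic estimates give $|f|\le\rho^{-C}a$ and $\|f\|_{C^{1,1/2}}\le\delta$ on $D_{r_2}^+$.

\textsl{Step 3: an exact half-disc.} Rescale $D_{r_2}^+$ to unit size, and extend $\mathcal A$ across $\im z=0$ with the same bounds. Consider the left-hand side of (\ref{eq:CR}) at $U=\iota+V$. Here $V\in C^{1,1/2}$ is real on the diameter, and its $z$-component vanishes at $0$. This is a $C^2$ map into $C^{0,1/2}$, vanishing at $V=0$. Its differential there is
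\[
(\xi,f)\mapsto(\dbar\xi+\mathcal B_0f,\ \dbar f+\mathcal Bf).
\]
Being $C\eps$-close to $\dbar$, it has a uniformly bounded right inverse. For the $f$ of step 2 and $\xi=-R(\mathcal B_0f)$, the pair $(\xi,f)$ is in its kernel. The implicit function theorem gives a solution of (\ref{eq:CR}), which in the original scale is
\[
U=\iota+(\xi,f)+O(\delta^2)\quad\text{in }C^{1,1/2}(D_{r_2}^+).
\]
It takes values in $\{\im z\ge0\}$, because it is real on the diameter and $C^1$-close to $\iota$.

Put $u'=\Phi_u\circ U$. This is a half-disc with $u'(0)\in\{z=0\}$ and $\sup|u'-u|\le\rho^{-C}a$. Schauder estimates for the difference of two solutions of (\ref{eq:CR}) give $\|u'-u\|_{C^5(D_{r'}^+)}\le\delta$.

\textsl{Step 4: the new average.} Let $\Phi_{u'}(z',w')=\Phi_u(z,w)$ be a point of $\spt T$ with $|z'|\le r'$. The two charts are bi-Lipschitz, and differ by at most $C\sup|u'-u|$. Thus $|z-z'|+|w-w'|\le\rho^{-C}a$, which gives the bound on $h_{u'}(r')$. The charts are also $\delta$-close in $C^1$, so $dz'=dz+O(\delta)$.

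From the definition of the charts, $\Phi_u(U(z')+(0,w'))=\Phi_{u'}(z',w')+O(\delta|w'|)$. It follows that $w'=w-f(z)+O(\delta^2)$. For $\psi$ as in the definition of $e_{u'}$ we obtain
\[
T(\psi(z')\,w'\,dx'\wedge dy')=T\big(\psi(z)(w-f(z))\,dx\wedge dy\big)+O(\delta^2)=Q\int_{D_r^+}\psi\,(m-f)+O(\delta^2).
\]
By (\ref{eq:f}) this is $O(\delta^2)$. For $P$ large, the hypothesis on $a$ gives $C\delta\le a^{9/10}$, and the lemma follows.
\end{proof}

\begin{proof}[\bf proof of theorem \ref{thm:uc}]
\textsl{Step 1: a sequence of centres.} Put
\[
\gamma=\frac1{20P},\qquad\theta=\frac{11}{10},\qquad A_k=\theta^kA_0,\qquad a_k=e^{-A_k},\qquad\rho_k=A_k^{-2},
\]
with $A_0$ large. We construct centres $u_k$ and radii $r_k$ such that
\begin{equation}\label{eq:ind}
h_{u_k}(r_k)\le a_k,\qquad r_k\ge a_k^\gamma .
\end{equation}
Take $u_0\in\mathcal M$ of order greater than $1/\gamma$, and dilate so that $\|u_0-\iota\|_{C^5}\le\eps/2$ near $0$. Then (\ref{eq:ind}) holds with $r_0=a_0^\gamma$, if $A_0$ is large.

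Given (\ref{eq:ind}), we have $a_k\le(\rho_kr_k)^{10P}$. Lemma \ref{lem:recentre} gives $u_{k+1}$, of radius $r_k'=r_ke^{-\rho_k}$. It is a centre, since $\sum a_k^{9/10}\le\eps/2$, and
\begin{equation}\label{eq:new}
h_{u_{k+1}}(r_k')\le A_k^{2P}a_k,\qquad e_{u_{k+1}}\le a_k^{7/4}.
\end{equation}
By (\ref{eq:flat}) with $N=2/\gamma$, we have $h_{u_{k+1}}(2a_{k+1}^\gamma)\le a_{k+1}$. Let $r_{k+1}$ be the largest of the radii $r_k'e^{-j\rho_k}$, $j=0,1,2,\dots$, at which $h_{u_{k+1}}\le a_{k+1}$. Then (\ref{eq:ind}) holds for $k+1$.

Put $\ell_k=\log(r_k/r_{k+1})$. By the choice of $r_{k+1}$,
\begin{equation}\label{eq:lower}
h_{u_{k+1}}(r_{k+1}e^{\rho_k})>a_{k+1}\qquad\text{whenever }\ell_k>\rho_k .
\end{equation}

Suppose that $\sum\ell_k<\infty$. Then $r_k\to r_\infty>0$, and the $u_k$ converge in $C^5(D_{r_\infty}^+)$ to an embedded half-disc which contains $\spt T$ near $0$. The constancy theorem and (\ref{eq:chart}) complete the proof in this case. We now assume $\sum\ell_k=\infty$ and seek a contradiction. Since $\sum1/A_k<\infty$, there are infinitely many $k$ with $\ell_k\ge1/A_k$. Call such an index \textit{long}.

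\textsl{Step 2: the centre $u_{k+1}$ is still accurate at the radius $r_{k+2}$.} The charts of $u_{k+1}$ and $u_{k+2}$ differ by at most $Ca_{k+1}^{9/10}$, which is much less than $\rho_kr_{k+2}$. So lemma \ref{lem:best} applies to $u=u_{k+1}$ and to the graph of $u_{k+2}$, with $s=r_{k+2}e^{-\rho_k}$, $\rho=\rho_k$ and $b=Ca_{k+2}$. As $7/4-3\gamma\theta^2>\theta^2$, we get
\begin{equation}\label{eq:inner}
h_{u_{k+1}}(r_{k+2}e^{-2\rho_k})\le A_k^7\,a_{k+2}.
\end{equation}

\textsl{Step 3: the $\ell_k$ grow geometrically.} We claim that for every large long index
\begin{equation}\label{eq:growth}
\ell_{k+1}\ge\theta\,(1-C\eps_k)\,\ell_k,\qquad\text{where }\eps_k=\frac{\log A_k}{A_k}+r_k\min(\ell_k,1).
\end{equation}
We may assume $\ell_{k+1}\le\theta\ell_k$. By (\ref{eq:new}) and (\ref{eq:inner}), lemma \ref{lem:three} applies to $u_{k+1}$ with
\[
s=r_k',\quad s'=r_{k+2}e^{-2\rho_k},\quad A=A_k-2P\log A_k,\quad A'=A_{k+2}-7\log A_k .
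\]
Here $\ell=\ell_k+\ell_{k+1}+\rho_k\le3\ell_k$. The radius in (\ref{eq:lower}) corresponds to
\[
t=\frac{\ell_k-2\rho_k}{\ell}=\frac{\ell_k}{\ell_k+\ell_{k+1}}+O(1/A_k).
\]
Comparing (\ref{eq:lower}) with the conclusion of the lemma, we find
\[
\frac{\ell_k}{\ell_k+\ell_{k+1}}\le\frac{A_{k+1}-A_k}{A_{k+2}-A_k}+C\eps_k=\frac1{1+\theta}+C\eps_k ,
\]
and (\ref{eq:growth}) follows.

Now $r_k\min(\ell_k,1)\le2(r_k-r_{k+1})$, so $\sum\eps_k<\infty$. By (\ref{eq:growth}), every large long index is followed by a long index. Iterating, we find $c>0$ such that $\ell_k\ge cA_k$ for all large $k$.

\textsl{Step 4: the contradiction.} For large $k$ the radius $s=r_{k+1}e^{\rho_k}$ satisfies $a_{k+1}^\gamma\le s\le\min(a_k^c,\,r_k'/6)$. Then (\ref{eq:lower}), and (\ref{eq:flat}) with $N=2/c$, give
\[
a_k^{\theta}<h_{u_{k+1}}(s)\le a_k^2+Ca_k^{7/4-3\gamma\theta}.
\]
This is false for large $k$.
\end{proof}

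The proof of theorem \ref{thm:flat}, and with it that of theorem \ref{thm:main} (b), is complete.

\section{Proof of theorem \ref{thm:main} (c) and of corollary \ref{cor:convex}: density of regular points and convexity}

\begin{proof}[\bf proof of theorem \ref{thm:main} (c)]
Let $S=\spt\p T$, and let $V$ be an open subset of a standard chart which meets $S$. Choose $p\in S\cap V$ at which $\Theta$ is minimal. We show that $p$ is regular. By upper semi-continuity, $\Theta$ is constant on $S$ near $p$. Put $p=0$ and let $Z$ be the cone of theorem \ref{thm:cone}.

The set $S$ has no isolated points. Take $q_j\in S\setminus\{0\}$ tending to $0$, with $q_j/|q_j|\to e\in\R^n$. The doubles of $T_{q_j,|q_j|}$ and of $T_{0,|q_j|}$ both converge to $Z$. So $Z$ is invariant under translation by $e$, and is a multiple of the line $\C e$. We may assume that this line is $\{w=0\}$.

We claim that, in a neighbourhood of $0$,
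\begin{equation}\label{eq:lip}
|w(q')-w(q)|\le|z(q')-z(q)|\qquad\text{for all }q\in S,\ q'\in\spt T .
\end{equation}
Otherwise there would be violating pairs $q_j,q_j'\to0$. The supports of $T_{q_j,|q_j'-q_j|}$ would then accumulate at a point outside $\{w=0\}$, against theorem \ref{thm:cone}.

Restrict to a small cylinder $\{|z|<\delta,\ |w|<2\delta\}$. By (\ref{eq:lip}), $z$ is proper on $\spt T$, and there is a Lipschitz map $G:(-\delta,\delta)\to\R^n$ with $G(z(q))=q$ on $S$. Hence $\p T=G_\#z_\#\p T$, and $z_\#\p T\neq0$. By the constancy theorem, $z_\#\p T$ is a multiple of the whole interval $(-\delta,\delta)$. So there is a point of $S$ over every real $z$. By (\ref{eq:lip}) it is the only point of $\spt T$ over that $z$.

We have shown that $\spt T\cap\{\im z=0\}\subset L$. The restrictions of $T$ to $\{\im z>0\}$ and to $\{\im z<0\}$ are therefore $J$-currents attached to $L$. Each of them vanishes near $0$ or has a multiple of one half-plane as its tangent cone. By theorem \ref{thm:flat}, $p$ is regular.
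\end{proof}

\begin{proof}[\bf proof of corollary \ref{cor:convex}]
Take standard coordinates at $p\in L\cap\spt T$. Let $\varrho$ be a strictly plurisubharmonic defining function of $\Omega$ near $p$, and let $\psi$ be a cut-off with small support, equal to $1$ near $p$. For small $\delta>0$ and every unit vector $e\in\R^n$, the function $\varrho+\delta\psi\,e\cdot\im\zeta$ is strictly plurisubharmonic. On $\spt T$ it is non-positive along $L$ and outside $\spt\psi$. By lemma \ref{lem:max} it is non-positive throughout. Thus
\[
\varrho\le-\delta|\im\zeta|\quad\text{on $\spt T$ near }p .
\]
The tangent cone at $p$ then lies in $\{d\varrho_p\le-\delta|\im\zeta|\}$, which contains no complex line. So $p$ is one-sided, and near $p$ the current is a sum of embedded half-discs. Outside $L$ it is locally a sum of simple discs.

It remains to normalize. Let $\Sigma$ be the set of germs of these branches at all their points, with the branches as charts. An embedded half-disc meets $L$ near its centre only along its diameter, so in a small ball with $L$ removed it is a closed connected curve. By unique continuation for $J$-holomorphic curves, two branches through a point which share open pieces arbitrarily near it have the same germ there. Hence $\Sigma$ is Hausdorff. It is a bordered Riemann surface, and it is compact because $\spt T$ is compact and carries locally finitely many branches. The multiplicity of a branch is locally constant on $\Sigma$. This gives the stated representation.
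\end{proof}

\section{Proof of theorem \ref{thm:ex}: two-sided examples}

We use affine coordinates $(z,w)$ in which $L_0=\{|z|=1\}\times(\R\cup\{\infty\})$. For a smooth real function $a$ on $S^1$ put
\[
L_a=\{|z|=1,\ \im w=a(z)\}\subset\CP^1\times\C .
\]
By Plemelj's formula, every smooth function on $S^1$ is the difference of two holomorphic functions, one on the unit disc and one on the complementary disc in $\CP^1$, both smooth up to $S^1$. We first construct each curve with its own $a$, and then place all of them on one torus.

\medskip

\textbf{Curves of genus $g$}. Take disjoint closed arcs $I_1,\dots,I_{2g+2}$ of $S^1$, in cyclic order. Let $b\ge0$ be smooth, and positive exactly on their interiors. Let $\kappa$ be smooth, equal to $1$ on the odd arcs, to $0$ on the even arcs, and strictly between $0$ and $1$ elsewhere. Let $\phi$ be holomorphic on the unit disc and smooth up to $S^1$, with $\im\phi=b$ on $S^1$. Adding a constant, we arrange $\re\phi>0$ on the closed disc.

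Choose $w_2$ on the inner disc and $w_3$ on the outer disc with $w_3-w_2=\kappa\phi$ on $S^1$. Put
\[
w_1=w_2+\phi,\qquad a=\im w_2+(1-\kappa)b .
\]
Then $w_3=w_1$ on the odd arcs and $w_3=w_2$ on the even arcs. Take two copies $\Delta_1,\Delta_2$ of the closed inner disc and one copy $\Delta_3$ of the closed outer disc. Glue $\Delta_3$ to $\Delta_1$ along the odd arcs, and to $\Delta_2$ along the even arcs. The result is a compact bordered Riemann surface $\Sigma_g$. Near an endpoint of an arc it is a slit disc, and a square root is a local coordinate. The map equal to $(z,w_i(z))$ on $\Delta_i$ is continuous, and holomorphic in the interior by Morera's theorem.

On $S^1$ we have
\[
\im w_1-a=\kappa b,\qquad\im w_2-a=(\kappa-1)b,\qquad\im w_3-a=(2\kappa-1)b .
\]
Each of these vanishes on the part of the corresponding circle which lies in $\p\Sigma_g$, and is non-zero on the interiors of the glued arcs. So the preimage of $L_a$ is exactly $\p\Sigma_g$. The map is smooth up to the boundary by \cite{C} or \cite{IS}. It is injective, because $\phi$ has no zeros and $0<\kappa<1$ off the arcs. It is an immersion in the interior, where $z$ is a local coordinate.

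We compute the genus. Starting from the end of $I_j$, the boundary runs along an inner disc to the beginning of $I_{j+2}$, and then returns along $\Delta_3$ to the end of $I_{j+1}$. So $\p\Sigma_g$ is connected. The Euler characteristic is $3-(2g+2)=1-2g$, and the genus is $g$.

\medskip

\textbf{A prescribed singular set}. In each component of $S^1\setminus K$ choose a sequence of disjoint closed arcs, accumulating exactly at its two ends. Call all these arcs $I_j$. Since $K$ is nowhere dense, the closure of their union is $E=K\cup\bigcup I_j$, and each point of $K$ is a connected component of $E$.

Let $\kappa\ge0$ be smooth, and positive exactly on the interiors of the $I_j$. Let $b\ge0$ be smooth, and zero exactly on $E$. Choose $w_+$ on the inner disc and $w_-$ on the outer disc with $w_+-w_-=\kappa$. Put
\[
a=\im w_++b=\im w_-+b,
\]
and let $T$ be the sum of the graphs of $w_+$ and $w_-$.

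The two boundaries cancel over $S^1\setminus E$, and are distinct over the interiors of the $I_j$. Hence $\spt\p T$ is the part of the two graphs over $E$. This set is also $\spt T\cap L_a$. In particular $T$ is attached to $L_a$. The points over the $I_j$ are regular, as in the previous construction.

Let $p=(z,w_+(z))$ with $z\in K$, and suppose that $p$ is regular. Since $p\in\spt\p T$, the diameter of one of the half-discs passes through $p$. Then $\spt T\cap L_a$ contains a non-trivial connected set through $p$. This is impossible: $\{z\}$ is a component of $E$, and $p$ is the only point of $\spt T$ over $z$. So $\Sing T$ is the image of $K$ under the smooth embedding $z\mapsto(z,w_+(z))$.

\begin{proof}[\bf proof of theorem \ref{thm:ex}]
List the curves just constructed, with their functions $a_j$, $j\ge0$. Choose smooth bump functions $\psi_j$ on $\R$ with disjoint supports in $(0,2)$, such that $\psi_j=1$ near $2^{-j}$. Put
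\[
F(z,t)=\sum_j\eps_j\,\psi_j(t)\,a_j(z).
\]
If the $\eps_j>0$ decrease fast enough, $F$ is smooth and as small as we wish in $C^\infty$. Let $L$ be the closure of $\{|z|=1,\ \im w=F(z,\re w)\}$, a smooth totally real torus close to $L_0$. Move the $j$-th curve by $w\mapsto2^{-j}+\eps_jw$. For small $\eps_j$ its image lies in the region where $\psi_j(\re w)=1$, and there $L$ coincides with the image of $L_{a_j}$. So all the curves are attached to $L$ and keep the properties established above.

Extend $F$ smoothly to $z\in\CP^1$. The shear $(z,w)\mapsto(z,w-iF(z,\re w))$ of $\CP^1\times\C$ takes the affine part of $L$ to $S^1\times\R$. The relative class of a surface in $\CP^1\times\C$ with boundary on $L$ is therefore determined by its degrees over the two hemispheres. For every $\Sigma_g$ these degrees are $2$ and $1$.

Finally we choose $\omega$. The form $\omega_0$ vanishes on $L_0$. The homotopy formula along the graphs of $sF$, $0\le s\le1$, gives $\omega_0|_L=d\eta$ with $\eta$ small in $C^\infty$. As $L$ is totally real, $J\,TL$ is a normal bundle of $L$. By prescribing its normal derivative, we find a $C^\infty$-small function $\varphi$ vanishing on $L$ with $d^c\varphi|_L=-\eta$. Then $\omega=\omega_0+dd^c\varphi$ is a K\"ahler form close to $\omega_0$, and $L$ is $\omega$-Lagrangian. The area of a holomorphic curve attached to $L$ then depends only on its relative class.
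\end{proof}

\end{document}
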